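\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ed}{\stackrel{D}{=}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\Dirichlet}{\mathrm{Dirichlet}}
\newcommand{\bbb}{\mathcal{B}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\var}{\mathbf{var}}
\renewcommand{\P}{\mathbf{P}}

\begin{document}

\title{Random division of renewal processes:\\
short proofs of invariance and attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cut every interval of a renewal process in an independent random
  proportion and keep only the cut points. Muratov and Zuyev showed
  that, trivial cases aside, this preserves the law of the process
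  exactly when the lengths are Gamma and the proportions are Beta with
  matching parameters. Their proof rests on the Lukacs--Mosimann
  characterisation of the Gamma law. We give a short self-contained
  proof. Computing one weighted mean in two ways shows that ratios of
  consecutive moments form an arithmetic progression, and this yields
  the Gamma and the degenerate solutions together.

  We also reprove their two theorems on random exchange models.
  Convergence to the attractor follows from a bounded submartingale and
  needs only a first moment. Finally, an example shows that a
  non-Dirichlet exchange can preserve independent Gamma masses, contrary
  to their conjecture.
\end{abstract}

\section{Introduction}

A homogeneous Poisson process on the line keeps its law when its points
are displaced by i.i.d.\ amounts. This usually fails when each point
moves a random fraction of the way to its right neighbour, because
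adjacent new gaps then contain pieces of the same old gap. For which
renewal processes, and which random fractions, does the law survive?

Muratov and Zuyev~\cite{MZ} found the answer: the gaps must be Gamma and
the fractions Beta, unless both are constant or the move is trivial.
They first show that the two pieces of a divided gap are independent.
They then invoke Mosimann's version~\cite{Mos} of the theorem of
Lukacs~\cite{Luk}: non-degenerate independent positive variables whose
sum is independent of their ratio are Gamma distributed. That theorem
carries the difficulty, so a self-contained argument has to prove it.

Lukacs solved a differential equation for characteristic functions.
Findeisen~\cite{Fin} gave a simpler proof, which passes to auxiliary
measures having all moments, calculates these moments, and returns to
the original measures. Elementary proofs were also given by
Marsaglia~\cite{Mar} and Tollar~\cite{Tol}, and one for positive
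densities by Ger, Misiewicz and Weso{\l}owski~\cite{GMW}. The work
closest to ours is \cite{Fin,Mar,Tol}. Our account of these three papers
relies on their abstracts, and we claim no priority for the use of
moments. Raising integrability step by step, and recognising a Gamma law
from the ratios of its consecutive moments, are also known devices: see
Piliszek and Weso{\l}owski~\cite[Theorem~2.1]{PW} for their use in a
related characterisation.

Section~\ref{sec:division} proves the main theorem of~\cite{MZ}, their
Theorem~1. We keep their first step, and what follows it comes down to
the single identity $y_{j+k}=u_j+v_k$ between three sequences of moment
ratios. No characterisation theorem is quoted. There are no auxiliary
measures, no differential equation and no assumption of densities.

Section~\ref{sec:exchange} treats the other two theorems of~\cite{MZ},
which concern agents exchanging random shares of their masses. The
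reversal of time and the martingale used there come from~\cite{MZ}, and
belong to the duality between the potlatch and smoothing
processes~\cite{LS}. We replace the analysis of two random walks in a
common random environment by Jensen's inequality for a product, the one
familiar from voter model duality~\cite[Chap.~V]{Lig}. This also removes
the second moment assumption. For a recent treatment of uniform division
by other methods, see Cohen and Saha~\cite{CS}.
Section~\ref{sec:open} contains the counterexample.

We write $\Gamma(\alpha,\gamma)$ for the Gamma law with shape $\alpha$
and rate $\gamma$, $\Beta(\alpha,\beta)$ for the Beta law, and
$\delta_x$ for the unit mass at $x$. The one fact about them that we
need is the usual change of variables, which we call the
\emph{Beta--Gamma relation}. If $X_j\sim\Gamma(\alpha_j,\gamma)$ are
independent and $a=\sum_j\alpha_j\in(0,\infty)$, then $Y=\sum_jX_j$ has
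law $\Gamma(a,\gamma)$ and is independent of $(X_j/Y)_j$. The law of this
vector is $\Dirichlet((\alpha_j)_j)$, and with two summands
$X_1/Y\sim\Beta(\alpha_1,\alpha_2)$. Here $\alpha_j=0$ means $X_j=0$.
Since $X_j=Y\cdot(X_j/Y)$, the relation can also be read backwards: a
$\Gamma(a,\gamma)$ variable split in independent
$\Dirichlet((\alpha_j)_j)$ proportions gives independent
$\Gamma(\alpha_j,\gamma)$ pieces.

\section{Invariance under random division}
\label{sec:division}

Let $\tau=(\tau_k)_{k\in\Z}$ be i.i.d.\ with law $F$ on $[0,\infty)$ of
finite positive mean. Independently, let $(b_k)_{k\in\Z}$ be i.i.d.\ with
law $G$ on $[0,1]$. The $k$th interval is cut into pieces of lengths
\[
  U_k=b_k\tau_k,\qquad V_k=(1-b_k)\tau_k,
\]
and the gaps between consecutive cuts form the sequence $\tau'$ given by
\begin{equation}\label{eq:gaps}
  \tau'_k=V_k+U_{k+1}.
\end{equation}
When $F$ has no atom at $0$, the sequence $\tau$ lists the gaps of a
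stationary renewal process under its Palm distribution, and $\tau'$ those
of the process of cuts. The law of the Palm gap sequence determines that
of a stationary point process~\cite[Sec.~13.3]{DVJ}. So, as
in~\cite{MZ}, we work with sequences: $\tau'\ed\tau$ implies that the
point process is preserved.

\begin{theorem}\label{th:main}
  We have $\tau'\ed\tau$ if and only if one of the following holds:
  \begin{enumerate}[(i)]
  \item $F=\Gamma(\alpha,\gamma)$ and $G=\Beta(r\alpha,(1-r)\alpha)$ for
    some $\alpha,\gamma>0$ and $r\in(0,1)$;
  \item both $F$ and $G$ are degenerate;
  \item $G=\delta_0$ or $G=\delta_1$, and $F$ is arbitrary.
  \end{enumerate}
  Moreover, independence of $\tau'_0$ and $\tau'_1$ alone forces one of
  these alternatives.
\end{theorem}

The trivial case (iii) is noted in the text of~\cite{MZ} but left out of
the statement there.

\begin{proof}
  \textit{Necessity.} Suppose that $\tau'_0,\tau'_1$ are independent and
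  that (iii) fails. Write $Y,b,U,V$ for $\tau_1,b_1,U_1,V_1$. As
  $\tau'_0=V_0+U$ and $\tau'_1=V+U_2$, for $s,t\ge0$ we have
  \[
    \E e^{-sU-tV}
    =\frac{\E e^{-s\tau'_0}}{\E e^{-sV_0}}\cdot
     \frac{\E e^{-t\tau'_1}}{\E e^{-tU_2}} .
  \]
  The joint Laplace transform factorises, so $U$ and $V$ are
  independent. Since $b$ and $Y$ are independent too,
  \begin{equation}\label{eq:two}
    \E U^j\,\E V^k=\E[U^jV^k]=\E[b^j(1-b)^k]\,\E Y^{j+k},
    \qquad j,k\ge0.
  \end{equation}
  These quantities are positive, because neither $U$ nor $V$ vanishes
  almost surely. Taking $j=k=n$ and using $U,V\le Y$, we see that
  $\E Y^n<\infty$ implies $\E Y^{2n}<\infty$. So all moments are finite,
  and we may put
  \[
    u_n=\frac{\E U^{n+1}}{\E U^n},\qquad
    v_n=\frac{\E V^{n+1}}{\E V^n},\qquad
    y_n=\frac{\E Y^{n+1}}{\E Y^n}.
  \]

  Now compute the mean of $Y=U+V$ with weight $U^jV^k$ in two ways. On
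  the left below we use the independence of $b$ and $Y$, and on the right
  that of $U$ and $V$:
  \begin{equation}\label{eq:key}
    y_{j+k}=\frac{\E[Y\,U^jV^k]}{\E[U^jV^k]}=u_j+v_k .
  \end{equation}
  Hence $u_{j+1}-u_j=y_{j+k+1}-y_{j+k}=v_{k+1}-v_k$ for all $j,k\ge0$.
  All these differences therefore equal one number, namely
  $\theta=\var U/\E U=\var V/\E V$.

  If $\theta=0$, then $U$ and $V$ are constant, which is (ii). If
  $\theta>0$, then $\E U^n=u_0(u_0+\theta)\cdots(u_0+(n-1)\theta)$, and
  the binomial series gives
  \[
    \E e^{sU}=(1-\theta s)^{-u_0/\theta},\qquad |s|<1/\theta.
  \]
  Thus $U\sim\Gamma(u_0/\theta,1/\theta)$, and likewise
  $V\sim\Gamma(v_0/\theta,1/\theta)$. The Beta--Gamma relation gives (i),
  with $\gamma=1/\theta$, $\alpha=\E Y/\theta$ and $r=\E b$.

  \textit{Sufficiency.} In cases (ii) and (iii), $\tau'$ is $\tau$ or its
  shift. In case (i), the Beta--Gamma relation makes all the pieces
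  $U_k\sim\Gamma(r\alpha,\gamma)$ and $V_k\sim\Gamma((1-r)\alpha,\gamma)$
  independent. The sums~\eqref{eq:gaps} use disjoint pairs of pieces, so
  they are i.i.d.\ with law $\Gamma(\alpha,\gamma)$.
\end{proof}

\begin{corollary}
  Apart from $\delta_0$ and $\delta_1$, the division laws that preserve
  the i.i.d.\ exponential gaps of a Poisson process are exactly
  $\Beta(r,1-r)$, $0<r<1$.
\end{corollary}

\begin{remark}
  Integrability of $F$ is part of the original statement, but the method
  does not depend on it. Let $U,V$ be independent and neither almost
  surely zero. Then $\P(UV>0)>0$, so
  $c=\P(\varepsilon<b<1-\varepsilon)>0$ for some $\varepsilon\in(0,1/2)$,
  and
  \[
    c\,\P(Y>x/\varepsilon)\le\P(U>x,\,V>x)\le\P(Y>x)^2.
  \]
  Choose $x>0$ with $\P(Y>x)\le c/2$. Iteration gives
  $\P(Y>x\varepsilon^{-n})\le c\,2^{-2^n}$, so all moments are again
  finite. Thus~\eqref{eq:key} proves Lukacs' theorem in full, still
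  without a change of measure.
\end{remark}

\section{Random exchange: the attractor and independent fixed points}
\label{sec:exchange}

Now let each agent $i\in\Z$ hold a mass, and at step $n$ send a fraction
$\pi_{ij}(n)$ of it to agent $j$. Put $\Pi(n)=(\pi_{ij}(n))_{i,j\in\Z}$,
and write $\Pi(m:n)$ for the product of these matrices in the order from
$\Pi(m)$ to $\Pi(n)$. An initial row vector of masses $\tau$ becomes
$\tau\Pi(1:n)$ after $n$ steps. We make the following assumptions.
\begin{description}
\item[A1] The masses $\tau_i$ are non-negative, i.i.d.\ with mean
  $\mu<\infty$, and independent of the matrices.
\item[B1] The vectors $(\pi_{i,i+j}(n))_{j\in\Z}$, for $i\in\Z$ and
  $n\ge1$, are independent copies of a random probability vector
  $\pi=(\pi_j)_{j\in\Z}$.
\item[B2] With $p_j=\E\pi_j$, the set $K=\{j:p_j>0\}$ has at least two
  elements.
\end{description}
Condition B2 is not stated in~\cite{MZ}, but it is necessary: otherwise
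the dynamics is a deterministic shift, which fixes every i.i.d.\ law.
The rows and the columns of $P=\E\Pi(1)=(p_{j-i})_{i,j\in\Z}$ sum to one.
Section~\ref{sec:division} is the case $\pi_{-1}=b$, $\pi_0=1-b$. We
denote by $\phi$ the Laplace transform of $\tau_0$, by $\I$ the row of
ones, and by $\Rightarrow$ convergence of finite-dimensional
distributions.

\begin{theorem}\label{th:attr}
  Under B1 and B2, the limit $\eta=\lim_n\I\Pi(n:1)$ exists
  coordinatewise almost surely, and
  \begin{enumerate}[(i)]
  \item $\eta\Pi\ed\eta$, where $\Pi$ is a copy of $\Pi(1)$ independent
    of $\eta$;
  \item $\tau\Pi(1:n)\Rightarrow\mu\eta$ for every $\tau$ satisfying A1.
  \end{enumerate}
  In particular, the attracting fixed point is unique in law up to the
  factor $\mu$.
\end{theorem}

\begin{proof}
  Fix a finitely supported column vector $h_0$ with entries in $[0,1/2]$,
  and put $h_n=\Pi(n:1)h_0$. The entries of $h_{n+1}=\Pi(n+1)h_n$ are
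  averages of those of $h_n$, so they stay in $[0,1/2]$. Given
  $\bbb_n=\sigma(\Pi(1),\dots,\Pi(n))$, they are independent with means
  $Ph_n(i)$. Hence $S_n=\sum_ih_n(i)$ is a non-negative martingale and
  has a finite limit almost surely. Taking $h_0$ supported at one site
  shows that $\eta$ exists and $\E\eta_j\le1$. By linearity,
  $S_n\to\eta h_0$ in general.

  For (i), note that $\eta'=\lim_n\I\Pi(n:2)$ is a copy of $\eta$
  independent of $\Pi(1)$, and that $\eta\ge\eta'\Pi(1)$ by Fatou's
  lemma. The two sides have the same finite mean, since $\E\eta_j$ does
  not depend on $j$ and the columns of $P$ sum to one. So they are almost
  surely equal.

  For (ii), we first show that
  \begin{equation}\label{eq:flat}
    \sup_ih_n(i)\to0\quad\text{almost surely.}
  \end{equation}
  Choose $l,\,l+d\in K$ with $d\ge1$, and put $c=p_lp_{l+d}/2$. For a
  summable $h$ with entries in $[0,1/2]$ define
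  \[
    L(h)=\prod_i(1-h(i)),\qquad D(h)=\sup_i|h(i+d)-h(i)|.
  \]
  On $[0,1/2]$ the function $f(x)=-\log(1-x)$ satisfies $0\le f(x)\le2x$,
  and $f(x)-x^2/2$ is convex. By Jensen's inequality,
  \begin{align*}
    \sum_jp_jf(h(i+j))-f(Ph(i))
    &\ge\frac14\sum_{j,k}p_jp_k\bigl(h(i+j)-h(i+k)\bigr)^2\\
    &\ge c\,\bigl(h(i+l+d)-h(i+l)\bigr)^2 .
  \end{align*}
  Summing over $i$ gives $\log L(Ph)-\log L(h)\ge cD(h)^2$. Conditional
  independence now yields
  \[
    \E[L(h_{n+1})\mid\bbb_n]=L(Ph_n)\ge L(h_n)+c\,L(h_n)D(h_n)^2 .
  \]
  As $0\le L\le1$, the series $\sum_nL(h_n)D(h_n)^2$ has mean at most
  $1/c$. Since $L(h_n)\ge e^{-2S_n}$ stays away from zero, $D(h_n)\to0$
  almost surely. For every $i$ and $N\ge1$,
  \[
    S_n\ge\sum_{m=0}^{N-1}h_n(i+md)\ge Nh_n(i)-N^2D(h_n).
  \]
  So $\sup_ih_n(i)\le S_n/N+ND(h_n)$. Letting $n\to\infty$ and then
  $N\to\infty$ proves~\eqref{eq:flat}.

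  We have $-\log\phi(x)=\mu x+o(x)$ as $x\downarrow0$,
  so~\eqref{eq:flat} gives $\prod_i\phi(h_n(i))\to e^{-\mu\eta h_0}$
  almost surely. Since $\Pi(1:n)\ed\Pi(n:1)$, bounded convergence shows
  that
  \[
    \E e^{-\tau\Pi(1:n)h_0}=\E\prod_i\phi(h_n(i))
    \to\E e^{-\mu\eta h_0}.
  \]
  The coordinates of $\tau\Pi(1:n)$ have mean $\mu$, so they are tight. A
  law on $[0,\infty)^k$ is determined by its Laplace transform on
  $[0,1/2]^k$, and (ii) follows.
\end{proof}

\begin{remark}
  Theorem~2 of~\cite{MZ} also assumes $\E\tau_0^2<\infty$. The example
  given there in support of this assumption concerns almost sure
  convergence, so it does not conflict with (ii). Note also that $\eta$
  can vanish. If $\pi$ is a random unit vector, then $h_n$ takes its
  values in a fixed finite set, and~\eqref{eq:flat} forces $\eta=0$.
\end{remark}

\begin{corollary}\label{cor:dir}
  Assume A1, B1, B2 and $\mu>0$. If $\pi\sim\Dirichlet((\alpha_j)_j)$
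  with $a=\sum_j\alpha_j<\infty$, then $\tau\Pi(1:n)$ converges weakly to
  an i.i.d.\ $\Gamma(a,a/\mu)$ sequence. In particular, repeated
  $\Beta(r,1-r)$ division turns the gaps of any stationary renewal
  process, in the limit, into those of a Poisson process of the same
  intensity.
\end{corollary}

\begin{proof}
  Start from i.i.d.\ $\Gamma(a,a/\mu)$ masses. By the Beta--Gamma
  relation the pieces $\tau_i\pi_{ij}(1)$ are independent with laws
  $\Gamma(\alpha_{j-i},a/\mu)$, so this initial law is invariant. By
  Theorem~\ref{th:attr}(ii) it is the law of $\mu\eta$.
\end{proof}

The partial converse, Theorem~3 of~\cite{MZ}, also follows
from~\eqref{eq:key}. Constant masses must be excluded from it, since
every non-random $\pi$ preserves them.

\begin{theorem}\label{th:exch}
  Assume A1, B1 and B2. Let $\tau_0$ be non-degenerate, $K$ finite and
  $(\pi_j)_{j\in K}$ exchangeable. Then $\tau\Pi(1)\ed\tau$ if and only
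  if, for some $a,\gamma>0$, we have $\tau_0\sim\Gamma(a,\gamma)$ and
  $(\pi_j)_{j\in K}\sim\Dirichlet(a/|K|,\dots,a/|K|)$.
\end{theorem}

\begin{proof}
  Sufficiency was shown in the proof of Corollary~\ref{cor:dir}. For
  necessity, put $X_j=\tau_0\pi_{0j}(1)$, and let $\Lambda$ be the
  logarithm of the joint Laplace transform of $(X_j)_{j\in K}$. For $s$
  positive on $K$ and zero elsewhere, invariance gives
  \[
    \sum_i\Lambda\bigl((s_{i+j})_{j\in K}\bigr)=\sum_i\log\phi(s_i).
  \]
  Let $l=\min K$ and $m=\max K$. The only term involving both $s_l$ and
  $s_m$ is the one on the left with $i=0$, so
  $\partial_l\partial_m\Lambda=0$ on $(0,\infty)^K$. By symmetry all
  mixed second derivatives vanish. Thus $\Lambda$ is a sum of functions
  of one variable, and the $X_j$ are independent.

  In particular, $U=X_j$ and $V=\tau_0-X_j$ are independent. The proof of
  Theorem~\ref{th:main} applies from~\eqref{eq:two} onwards, with
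  $Y=\tau_0$, $b=\pi_{0j}(1)$ and $\E b=1/|K|$. It gives
  $\tau_0\sim\Gamma(a,\gamma)$ and $X_j\sim\Gamma(a/|K|,\gamma)$. The
  Beta--Gamma relation completes the proof.
\end{proof}

\section{A counterexample and an open problem}
\label{sec:open}

In~\cite[Sec.~4]{MZ} it is conjectured that only a Dirichlet vector $\pi$
can have a non-degenerate i.i.d.\ attractor. This already fails for
$K=\{0,1,2\}$. Let $B$ be uniform on $[0,1]$ and let $J$ be independent
and uniform on $\{1,2\}$. With $e_j$ denoting the unit vectors, put
\[
  \pi=\tfrac12B\,(e_0+e_1)+(1-B)\,e_J .
\]
This vector is not Dirichlet, because $\P(\pi_2=0)=1/2$. If
$Y\sim\Gamma(2,1)$ is independent of $(B,J)$, then $BY$ and $(1-B)Y$ are
independent standard exponentials. Writing $x_j=1+s_j$, we get
\[
  \E e^{-Y\sum_j\pi_js_j}
  =\frac{2}{x_0+x_1}\cdot\frac12\Bigl(\frac1{x_1}+\frac1{x_2}\Bigr)
  =\frac{x_1+x_2}{x_0+x_1}\cdot\frac1{x_1x_2}.
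\]
For i.i.d.\ $\Gamma(2,1)$ masses and a finitely supported column vector
$s\ge0$, the first factors telescope:
\[
  \E e^{-\tau\Pi(1)s}
  =\prod_i\frac{x_{i+1}+x_{i+2}}{x_i+x_{i+1}}\cdot\frac1{x_{i+1}x_{i+2}}
  =\prod_i(1+s_i)^{-2}.
\]
These masses are therefore invariant, and by Theorem~\ref{th:attr} they
are the attractor for $\mu=2$. The problem that remains is to describe
all vectors $\pi$ whose attractor is i.i.d.

\begin{thebibliography}{99}

\bibitem{CS} S.~Cohen and S.~Saha. Split merge dynamics for expanding
  intervals and point processes on the real line. arXiv:2604.19220, 2026.

\bibitem{DVJ} D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the
  Theory of Point Processes}, Vol.~II, 2nd ed. Springer, 2008.

\bibitem{Fin} P.~Findeisen. A simple proof of a classical theorem which
  characterizes the gamma distribution. \emph{Ann. Statist.}
  6:1165--1167, 1978.

\bibitem{GMW} R.~Ger, J.~Misiewicz and J.~Weso{\l}owski. The Lukacs
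  theorem and the Olkin--Baker equation. \emph{J. Math. Anal. Appl.} 399,
  2013. arXiv:1112.1226.

\bibitem{Lig} T.~M. Liggett. \emph{Interacting Particle Systems}.
  Springer, 1985.

\bibitem{LS} T.~M. Liggett and F.~Spitzer. Ergodic theorems for coupled
  random walks and other systems with locally interacting components.
  \emph{Z. Wahrsch. Verw. Gebiete} 56:443--468, 1981.

\bibitem{Luk} E.~Lukacs. A characterization of the gamma distribution.
  \emph{Ann. Math. Statist.} 26:319--324, 1955.

\bibitem{Mar} G.~Marsaglia. The $X+Y$, $X/Y$ characterization of the
  gamma distribution. In \emph{Contributions to Probability and
  Statistics}. Springer, 1989.

\bibitem{Mos} J.~E. Mosimann. Size allometry: size and shape variables
  with characterizations of the lognormal and generalized gamma
  distributions. \emph{J. Amer. Statist. Assoc.} 65:930--945, 1970.

\bibitem{MZ} A.~Muratov and S.~Zuyev. Neighbour-dependent point shifts
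  and random exchange models: invariance and attractors.
  arXiv:1308.3351.

\bibitem{PW} A.~Piliszek and J.~Weso{\l}owski. Change of measure
  technique in characterizations of the gamma and Kummer distributions.
  arXiv:1702.02839, 2017.

\bibitem{Tol} E.~S. Tollar. A characterization of the gamma distribution
  from a random difference equation. \emph{J. Appl. Probab.} 25, 1988.

\end{thebibliography}

\end{document}
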